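\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainresult}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cHom}{\mathcal Hom}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
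\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}
\numberwithin{equation}{section}
\title[An explicit slice for rational quintics on $V_5$]{An Explicit Slice for the Moduli of Rational Quintics on the Quintic del Pezzo Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fu proved that a Bridgeland moduli space containing the rational quintics on the quintic del Pezzo threefold $X$ is the reduced union of a normal tenfold and $X\times\Gr(2,7)$, and determined the singularities of the tenfold and of the intersection. We give a short proof of the full statement. The stable objects have a common two-term resolution by exceptional bundles, so they form a smooth irreducible space. At the strictly polystable objects we write down a versal family of four-term complexes, and the local equations of the moduli space come from the condition $d^2=0$. The proof uses no resolution of singularities, no auxiliary moduli space of sheaves on hyperplane sections, and no $A_\infty$-structure.
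\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $X\subset\PP^6$ be the quintic del Pezzo threefold. Two hyperplanes cut $X$ in a quintic $E$ of arithmetic genus one, and adding a point to $E$ gives the Hilbert polynomial of a rational quintic. A Bridgeland moduli space of shifted ideals of rational quintics can therefore also contain the sums $I_E[1]\oplus\OO_p$. Fu \cite{Fu} showed that these sums form a second component and described how the two components meet. We reprove this theorem by deforming the differentials of two explicit complexes.

The classical example of this kind is the Hilbert scheme of twisted cubics, described by Piene--Schlessinger \cite{PS} and, through wall crossing, by Xia \cite{Xia}. Sums of a shifted sheaf and a sheaf of finite length are also the typical objects on the DT/PT wall; see \cite{JLMM}. Resolutions by exceptional bundles have been used to study rational curves of degree at most three on $X$ \cite{Faenzi,Sanna} and rational curves of low degree on $V_{22}$ \cite{CL}.

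\smallskip\noindent\textbf{The moduli space.}
The ground field is $\CC$. Let $H$ be the hyperplane class, so that $\Pic(X)=\ZZ H$, $H^3=5$ and $\omega_X=\OO_X(-2)$. We record $\ch_i$ by its coefficient of $H^i$. A curve with Hilbert polynomial $5n+1$ then has an ideal of class $v_5=(1,0,-1,4/5)$. Choose rational numbers $b>3/2$ and $s>0$, and let
\[
\sigma=\sigma_{\sqrt{b^2-2},\,-b,\,s}
\]
be the stability condition recalled in Section~\ref{sec:input}.

Put $V=H^0(\OO_X(1))$. Let $K\subset W\subset V\otimes\OO_X$ be the subbundles, of ranks three and six, with fibers
\[
K_p=H^0(I_p^2(1)),\qquad W_p=H^0(I_p(1)).
\]
A pencil $L\in\Gr(2,V)$ has a base curve $E_L$. Put $C=X\times\Gr(2,V)$. In $\Gr_X(2,W)\subset C$, let $\Sigma$ be the subscheme defined by the $2\times2$ minors of the tautological map $L\to W_p/K_p$. Its points are the pairs $(p,L)$ such that $p$ is a singular point of $E_L$. It contains the smooth fivefold $Z=\Gr_X(2,K)$. Finally, let $Y_n\subset\Aff^{2n}$ be the scheme defined by the $2\times2$ minors of a generic $2\times n$ matrix.

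\begin{mainresult}[Fu \cite{Fu}]\label{thm:main}
The stack of $\sigma$-semistable objects of class $-v_5$ admits a proper good moduli space $M$. This space is reduced, and its irreducible components are the following two spaces $R$ and $C$.
\begin{enumerate}
\item The reduced closure $R$ of the locus of smooth rational quintics has dimension ten. It is normal and Cohen--Macaulay and has rational singularities. It is singular exactly along $Z$, and for $z\in Z$
\[
\widehat\OO_{R,z}\simeq\widehat\OO_{Z,z}[[\mathbf x]]/I_2(\mathbf x),
\]
where $\mathbf x$ is a $2\times4$ matrix of indeterminates.
\item The morphism $\gamma:C\to M$, $(p,L)\mapsto[I_{E_L}[1]\oplus\OO_p]$, is a closed immersion of the smooth thirteenfold $C$.
\item As schemes, $R\times_MC=\Sigma$. This intersection is irreducible, normal and Cohen--Macaulay of dimension nine. It is singular exactly along $Z$, with transverse singularity $Y_3$.
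\end{enumerate}
\end{mainresult}

\smallskip\noindent\textbf{The local model.}
In Section~\ref{sec:slice} we cover $C$ by charts $C^\circ=U\times\Aff^{10}$, where $U\subset X$ is open and $\Aff^{10}$ has coordinates $w_i,e_i,m_{ij}$ with $1\le i\le2$ and $1\le j\le3$. Here $e_i$ and $m_{ij}$ are the components of the first jet at $p$ of the $i$-th equation of $E_L$.

\begin{mainresult}\label{thm:model}
Let $c$ be a point of such a chart, and let $N\subset C^\circ\times\Spec\CC[q_1,q_2]$ be defined by
\begin{equation}\label{eq:N}
e_iq_k=0\quad(1\le i,k\le2),\qquad q_1m_{1j}+q_2m_{2j}=0\quad(1\le j\le3).
\end{equation}
There are an open neighborhood $N^\circ\subset N$ of $(c,0)$ and an \'etale morphism $\psi:N^\circ\to M$ that restricts to $\gamma$ on $q_1=q_2=0$.
\end{mainresult}

Fu found these equations for the completed local ring \cite[Theorem~9.10 and Proposition~9.11]{Fu}. That proof normalizes the Kuranishi map of a minimal $A_\infty$-model, separately on each rank stratum. The component $R$ is constructed there from a projective bundle over a blow-up of the moduli sixfold of Altavilla--Petkovi\'c--Rota \cite{APR}. Our argument replaces both constructions.

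\smallskip\noindent\textbf{Proof of the main results.}
Section~\ref{sec:input} lists the general results that we quote. As in \cite{Fu}, they include the existence and properness of $M$. Section~\ref{sec:points} classifies the semistable objects by moving to the line $\beta=-1$, where there are no walls, and counting the hyperplanes that contain a curve. Section~\ref{sec:stable} resolves the ideal of every stable quintic by the same two bundles.

The main step is in Section~\ref{sec:slice}. We join the resolution of $\OO_p$ to the Koszul complex of $E_L$ by the explicit differential \eqref{eq:d}. Its square vanishes on a scheme defined by six equations, and one lifting argument shows that the resulting family is versal at every point of $C$. Taking torus invariants gives Theorem~\ref{thm:model}. Section~\ref{sec:components} deduces Theorem~\ref{thm:main}.

No result of \cite{Fu} is assumed. Several routine steps follow that paper, and we indicate them where they occur. Its other two theorems, on the blow-up of the sixfold and on point corrections in degrees two through five, are not our subject.

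\section{Stability, moduli spaces, and exceptional bundles}\label{sec:input}
This section fixes conventions and states the results taken from the literature.

\smallskip\noindent\textbf{Tilt stability.}
Write $\ch^\beta=e^{-\beta H}\ch$, and let $\Coh^\beta(X)$ be the tilt of $\Coh(X)$ at slope $\beta$. For $\alpha>0$ put
\[
\nu_{\alpha,\beta}=\frac{\ch_2^\beta-\frac{\alpha^2}2\ch_0}{\ch_1^\beta},\qquad
Z_{\alpha,\beta,s}=-\ch_3^\beta+\Bigl(s+\frac16\Bigr)\alpha^2\ch_1^\beta
+i\Bigl(\ch_2^\beta-\frac{\alpha^2}2\ch_0\Bigr),
\]
with $\nu=+\infty$ if the denominator vanishes. An object $F\in\Coh^\beta(X)$ is tilt-stable if $\nu(F')<\nu(F/F')$ for all subobjects $0\ne F'\ne F$, and tilt-semistable if the weak inequality holds. Tilting $\Coh^\beta(X)$ at $\nu=0$ gives a heart $\cA_{\alpha,\beta}$, in which the objects with slopes at most zero appear shifted by one. We set $\sigma_{\alpha,\beta,s}=(Z_{\alpha,\beta,s},\cA_{\alpha,\beta})$ and use three standard facts.
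\begin{enumerate}[label=\textup{(T\arabic*)}]
\item On $\Coh^\beta(X)$ one has $\ch_1^\beta\ge0$. If the numerator and the denominator of $\nu(F)$ both vanish, then $F$ is a sheaf of finite length \cite[Section~3.2]{BMT}.
\item If $k<\beta$, then $\OO_X(k)[1]$ is tilt-stable \cite[Proposition~7.4.1]{BMT}.
\item Tilt stability and tilt semistability of an object are constant along each of its numerical walls; see \cite[Lemma~4.3]{BMS} and \cite[Lemma~2.9]{LiQuintic}. For $(\ch_0,\ch_1,\ch_2)=(1,0,-1)$, the numerical walls in $\beta<0$ are the level sets of $(\alpha^2+\beta^2+2)/\beta$.
\end{enumerate}

\smallskip\noindent\textbf{Moduli spaces.}
By \cite{BMT,BMS,LiFano}, $\sigma$ is a stability condition, and the skyscraper sheaves are stable of phase one.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The semistable objects of class $-v_5$ in the heart of $\sigma$ form an open substack $\fM$, of finite type, of the stack of complexes \cite[Theorem~4.2]{PT}. It has a proper good moduli space $M$. The closed points of $\fM$ are the polystable objects, and those of $M$ are the S-equivalence classes \cite[Section~7, in particular Example~7.29]{AHLH}.
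\item Consider a representable morphism between stacks of finite type over $\CC$ that have good moduli spaces. Suppose that it is \'etale at a closed point $x$, sends $x$ to a closed point, and induces an isomorphism of stabilizers at $x$. Then the map of good moduli spaces is \'etale at the image of $x$ \cite[Theorem~5.1]{Alper}.
\end{enumerate}

\smallskip\noindent\textbf{Exceptional bundles.}
Let $\cU$ and $\cQ$ be the restrictions to $X\subset\Gr(2,5)$ of the tautological subbundle and quotient bundle. They have ranks two and three, and $c_1(\cU)=c_1(\cQ^\vee)=-H$. The collection $(\cU,\cQ^\vee,\OO_X,\OO_X(1))$ is full, strong and exceptional \cite{Orlov}. The space $\Hom(\cU,\cQ^\vee)$ has dimension three, and $\Hom(\cU,\OO_X)$ and $\Hom(\cQ^\vee,\OO_X)$ have dimension five. By Serre duality,
\begin{equation}\label{eq:collection}
(\OO_X(-1),\ \cU,\ \cQ^\vee,\ \OO_X)
\end{equation}
is also full and exceptional. It is strong, because $\cU(1)=\cU^\vee$ and $\cQ^\vee(1)\simeq(\cU^\vee)^{\oplus3}/\cQ$ \cite[Proposition~3.4]{Faenzi} have no higher cohomology. The corresponding resolution of the diagonal is \cite[Theorem~4.1]{Faenzi}
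\begin{equation}\label{eq:diagonal}
0\to\OO(-1,-1)\to\cU\boxtimes{\textstyle\bigwedge^2}\cQ^\vee
\to\cQ^\vee\boxtimes\cU\to\OO_{X\times X}\to\OO_\Delta\to0.
\end{equation}

Call a bounded complex \emph{minimal} if its terms are direct sums of the bundles \eqref{eq:collection} and its differential has no nonzero component between two copies of the same bundle. Since the collection is strong, the Ext groups between minimal complexes are the cohomology groups of their complex of global homomorphisms. Their deformations are just as concrete.

\begin{lemma}\label{lem:minimal}
Let $A'\to A$ be a surjection of local Artin $\CC$-algebras with residue field $\CC$. Let $(\cP\otimes A,d)$ be a complex whose closed fiber $\cP$ is minimal. Every lift of this object to a perfect complex on $X\times\Spec A'$ is isomorphic, as a lift, to $(\cP\otimes A',d')$ for some differential $d'$ lifting $d$.
\end{lemma}
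\begin{proof}
Let $\Lambda$ be the endomorphism algebra of the sum of the bundles \eqref{eq:collection}. Tilting identifies perfect complexes on $X\times\Spec A'$ with bounded complexes of finitely generated projective $\Lambda\otimes A'$-modules up to homotopy, compatibly with reduction to $A$. Over a finite-dimensional algebra, such a complex has a representative whose differential lies in the radical, and a homotopy equivalence between two such representatives is an isomorphism. Represent the lift in this way by $\cP'$. Since $d$ also lies in the radical, the given identification $\cP'\otimes_{A'}A\simeq\cP\otimes A$ is represented by an isomorphism of complexes. By projectivity and Nakayama's lemma it lifts termwise to $\cP'\simeq\cP\otimes A'$, and we transport the differential.
\end{proof}

\section{The semistable objects}\label{sec:points}
This section determines the closed points of $M$. A \emph{quintic} will mean a Cohen--Macaulay curve of degree five in $X$.

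Every hyperplane section of $X$ is integral, since $\Pic(X)=\ZZ H$. Thus $E_L$ is a complete intersection quintic for every pencil $L$, with resolution
\begin{equation}\label{eq:koszul}
0\longrightarrow\OO_X(-1)\xrightarrow{\ f\ }\OO_X^{\oplus2}\longrightarrow I_{E_L}(1)\longrightarrow0,
\end{equation}
where the entries of $f$ are a basis of $L$. It gives $\chi(\OO_{E_L})=0$, $H^0(I_{E_L}(1))=L$ and $\Ext^1(I_{E_L},I_{E_L})=\Hom(L,V/L)$.

\begin{lemma}\label{lem:tilt}
Let $F\in D^b(X)$ have $(\ch_0,\ch_1,\ch_2)=(1,0,-1)$. Suppose that $(\alpha,\beta)=(\sqrt{b^2-2},-b)$ or that $\beta=-1$. Then $F$ is a tilt-semistable object of $\Coh^\beta(X)$ if and only if it is an ideal sheaf, and in that case it is tilt-stable.
\end{lemma}
\begin{proof}
The points $(\sqrt{b^2-2},-b)$ and $(\sqrt{2b-3},-1)$ lie on the same numerical wall, so by (T3) we may assume $\beta=-1$. We argue as in \cite[Section~7.2]{BMT}. The denominator $\delta=\ch_1+\ch_0$ of $\nu$ is a nonnegative integer on $\Coh^{-1}(X)$, and $\delta(F)=1$. For any subobject $F'\subset F$, exactly one of $F'$ and $F/F'$ therefore has $\delta=0$. Hence stability and semistability both mean that $\delta(F/F')=0$ whenever $F'\ne0$.

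A sheaf in $\Coh^{-1}(X)$ with $\delta=0$ has dimension at most one. The subobjects of an ideal sheaf are sheaves, and a torsion sheaf has no nonzero map to it, so an ideal sheaf is stable. Conversely, let $F$ be semistable. If $\mathcal H^{-1}(F)\ne0$, then $\delta(\mathcal H^0(F))=0$, and $F$ has negative rank. Thus $F$ is a sheaf. If it had torsion, its torsion-free quotient would have rank one and $\delta=0$. Thus $F$ is torsion-free of rank one with trivial determinant, that is, an ideal sheaf.
\end{proof}

The next lemma is a standard description of objects of phase one; compare \cite[Lemma~2.3]{MP} and \cite[Lemmas~2.1 and~2.2]{Fu}.

\begin{lemma}\label{lem:factors}
For every quintic $D$, the object $I_D[1]$ is $\sigma$-stable of phase one. The stable factors of any object of $\fM(\CC)$ are $I_D[1]$, for some quintic $D$, and $1-\chi(\OO_D)\ge0$ skyscraper sheaves.
\end{lemma}
\begin{proof}
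Write $\sigma=(Z_\sigma,\cA)$. The objects of phase one are the nonzero objects of $\cA$ with $\Im Z_\sigma=0$. They include the objects of $\fM(\CC)$ and, by Lemma~\ref{lem:tilt}, all $I_D[1]$. Such an object $E$ has cohomology objects $F$ and $Q$ with respect to $\Coh^{-b}(X)$, which form an exact sequence
\[
0\longrightarrow F[1]\longrightarrow E\longrightarrow Q\longrightarrow0
\]
in $\cA$. As $\Im Z_\sigma\ge0$ on $\cA$, it vanishes on all tilt Harder--Narasimhan factors of $F$ and $Q$. Hence $F$ is zero or tilt-semistable of slope zero, and $Q$ has finite length by (T1).

Let $0\to E'\to I_D[1]\to E''\to0$ be exact in $\cA$. With the evident notation, $Q''=0$ and
\[
0\longrightarrow F'\longrightarrow I_D\longrightarrow F''\longrightarrow Q'\longrightarrow0
\]
is exact in $\Coh^{-b}(X)$. If $0\ne F'\ne I_D$, then $0=\nu(F')<\nu(I_D/F')\le\nu(F'')=0$, which is absurd. If $F'=I_D$, then $F''\simeq Q'$ must vanish, so $E''=0$. If $F'=0$, then $E'=Q'$. Since $I_D$ has depth at least two at closed points, $\Hom(Q',I_D[1])=0$, so $E'=0$. This proves stability.

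If $E$ has class $-v_5$, then $F$ is an ideal sheaf by Lemma~\ref{lem:tilt}. Removing embedded and isolated points gives a quintic $D$ and an exact sequence $0\to I_D/F\to F[1]\to I_D[1]\to0$ in $\cA$. The remaining factors of $E$ are skyscrapers, and their number is fixed by the Chern character.
\end{proof}

\begin{lemma}\label{lem:curves}
Let $D$ be a quintic with $\chi(\OO_D)\le1$. Either $D=E_L$ for some $L$, or $\chi(\OO_D)=1$, $h^0(I_D(1))=1$ and $H^i(I_D(1))=0$ for $i>0$.
\end{lemma}
\begin{proof}
As in the proof of \cite[Lemma~9.8]{Fu}, we use $H^2(I_D(1))^\vee=\Hom(I_D,\OO_X(-3)[1])$. At $\beta=-1$ both objects are tilt-stable, and for small $\alpha$
\[
\nu(I_D)=-\frac12-\frac{\alpha^2}2>-1+\frac{\alpha^2}4=\nu(\OO_X(-3)[1]).
\]
Thus $H^2(I_D(1))=0$. Also $H^3(I_D(1))=H^3(\OO_X(1))=0$, so
\[
h^0(I_D(1))-h^1(I_D(1))=2-\chi(\OO_D)\ge1.
\]
If $h^0(I_D(1))\le1$, this gives the second alternative. Otherwise $D\subset E_L$ for some $L$, and equality holds because both curves are Cohen--Macaulay of degree five.
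\end{proof}

The universal curve $E_L$ and the diagonal of $X$ give a family of polystable objects $I_{E_L}[1]\oplus\OO_p$ over $C$, and hence the morphism $\gamma$. It is proper, so $M^{st}=M\setminus\gamma(C)$ is open. Since the stable factors determine $p$ and $L$, the last two lemmas give the following.

\begin{corollary}\label{cor:points}
The morphism $\gamma$ is injective on closed points. The objects of $\fM(\CC)$ over $M^{st}$ are exactly the stable objects $I_D[1]$, where $D$ is a quintic with $\chi(\OO_D)=1$.\qed
\end{corollary}

\section{The stable locus}\label{sec:stable}
This section proves Theorem~\ref{thm:main}(i) away from $C$. The sheaf $T$ in the next proof is the residual sheaf of \cite{Fu}, and its presentation is the one used in \cite[Section~5.1]{APR}. We derive the presentation directly and lift it to the ideal.

\begin{lemma}\label{lem:resolution}
Every quintic $D$ with $\chi(\OO_D)=1$ has a resolution
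\begin{equation}\label{eq:resolution}
0\longrightarrow\cU^{\oplus3}\longrightarrow(\cQ^\vee)^{\oplus2}\oplus\OO_X\longrightarrow I_D(1)\longrightarrow0.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:curves}, $D$ lies on a unique hyperplane section $S$, and the sheaf $T=I_D(1)/\OO_X=I_{D/S}(1)$ has no cohomology. It is torsion-free of rank one on the integral surface $S$. It has depth two at each closed point of $S$, since $S$ and $D$ are Cohen--Macaulay. Moreover
\[
\chi(T(n))=\chi(\OO_S(n+1))-5(n+1)-1=\chi(\OO_S(n))-1.
\]
A nonzero map $T\to\OO_S$ would therefore identify $T$ with the ideal of a point, which has depth one. As $\omega_S=\OO_S(-1)$, Serre duality gives $H^2(T(-1))=0$. We also have $H^0(T(-1))=0$ and $\chi(T(-1))=0$. Thus $T(-1)$ has no cohomology either, and $T\in\langle\cU,\cQ^\vee\rangle$.

It follows that $T$ is represented by a minimal complex involving only $\cU$ and $\cQ^\vee$. All components of its differential go from $\cU$ to $\cQ^\vee$, so it is a direct sum of shifts of complexes $\cU^{\oplus i}\to(\cQ^\vee)^{\oplus j}$. Since $T$ is an indecomposable torsion sheaf, there is one summand, and it is an injective map with cokernel $T$. The rank and the first Chern class give $2i=3j$ and $i-j=1$, so $(i,j)=(3,2)$. Finally, $\Ext^1(\cQ^\vee,\OO_X)=0$ allows us to lift $(\cQ^\vee)^{\oplus2}\to T$ to $I_D(1)$, which yields \eqref{eq:resolution}.
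\end{proof}

\begin{proposition}\label{prop:stable}
The space $M^{st}$ is smooth and irreducible of dimension ten, and the smooth rational quintics are dense in it.
\end{proposition}
\begin{proof}
A smooth hyperplane section is the blow-up of $\PP^2$ at four points. A smooth conic through exactly one of them gives a smooth rational quintic, so $M^{st}$ is nonempty.

The endomorphism complex of the resolution \eqref{eq:resolution} is concentrated in degrees zero and one, with dimensions $9+4+1+10=24$ and $18+15=33$. Since $I_D$ is simple, we get $\dim\Ext^1(I_D,I_D)=10$ and $\Ext^2(I_D,I_D)=0$. All objects over $M^{st}$ are simple, so $\fM\to M$ is a $\Gm$-gerbe there \cite[Corollary~4.3.3]{Lieblich}. Hence $M^{st}$ is smooth of dimension ten.

The maps $\cU^{\oplus3}\to(\cQ^\vee)^{\oplus2}\oplus\OO_X$ whose cone, twisted by $\OO_X(-1)$ and shifted by one, is an object of $\fM$ over $M^{st}$ form an open subset of a vector space. By Lemma~\ref{lem:resolution} this subset surjects onto $M^{st}$, which is therefore irreducible.

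At a smooth rational quintic $D$, the Hilbert scheme has dimension at least $\chi(N_{D/X})=-K_X\cdot D=10$. Its open subset of smooth rational quintics maps injectively to $M^{st}$, so the image is dense.
\end{proof}

\section{A versal family at the strictly polystable objects}\label{sec:slice}
This section proves Theorem~\ref{thm:model}.

\subsection{Factoring linear forms through the resolution of a point}
Let $U\subset X$ be an affine open set on which $\OO_X(1)$, $\cU$ and $\cQ$ are trivial. Restricting \eqref{eq:diagonal} to $X\times U$ gives a family of resolutions of $\OO_p$, for $p\in U$:
\begin{equation}\label{eq:point}
P_3=\OO_X(-1)\xrightarrow{\ \iota\ }P_2=\cU^{\oplus3}
\xrightarrow{\ \varphi\ }P_1=(\cQ^\vee)^{\oplus2}\xrightarrow{\ \pi\ }P_0=\OO_X.
\end{equation}
The maps depend regularly on $p$, and $\Hom(P_3,P_0)=V$.

\begin{lemma}\label{lem:factor}
Fix $p\in U$.
\begin{enumerate}
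\item The map $\Hom(P_3,P_1)\to V$, $u\mapsto\pi u$, has image $W_p$ and kernel $\varphi\circ\Hom(P_3,P_2)$.
\item The map $\Hom(P_2,P_0)\to V$, $u'\mapsto u'\iota$, has image $W_p$ and kernel $\Hom(P_1,P_0)\circ\varphi$.
\item The map $\Hom(P_2,P_1)\to V$, $\tau\mapsto\pi\tau\iota$, has image $K_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
None of the bundles $\cHom(P_i,P_j)$ has higher cohomology. The complex $\cHom(P_3,P_\bullet)$ resolves $\OO_p$, and so does $\cHom(P_\bullet,P_0)$ by local duality. Both end in $\OO_X(1)$. Taking global sections proves (i) and (ii).

In particular $[P_3\to P_2\to P_1]$ resolves $I_p$, and $[P_0^\vee\to P_1^\vee\to P_2^\vee]$ resolves $I_p(1)$. Their tensor product $\mathcal C$ lies in degrees at most zero and ends in $\cHom(P_2,P_1)$. The map $\tau\mapsto\pi\tau\iota$ is a surjection $\mathcal C\to I_p^2(1)$, and it is a quasi-isomorphism away from $p$. The cohomology sheaves of its cone thus have finite length and lie in negative degrees. Hence $\mathbb H^0(\mathcal C)\to H^0(I_p^2(1))=K_p$ is onto. Since the terms of $\mathcal C$ have no higher cohomology, $\mathbb H^0(\mathcal C)$ is a quotient of $\Hom(P_2,P_1)$.
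\end{proof}

Part (iii) is a form of the tangent space computation of \cite[Lemma~4.9]{APR}, as interpreted in \cite[Lemma~6.7]{Fu}.

\subsection{The family}
After shrinking $U$, choose a frame $k_1,k_2,k_3$ of $K$. Extend it by $h_1,h_2,h_3$ to a frame of $W$, and then by $h_0$ to a frame of $V\otimes\OO_U$. The pencils spanned by
\[
f_i=k_i+w_ik_3+e_ih_0+\sum_{j=1}^3m_{ij}h_j\qquad(i=1,2)
\]
form an open chart $C^\circ=U\times\Aff^{10}$ of $C$. By the definitions of $\Sigma$ and $Z$, their ideals in this chart are
\begin{equation}\label{eq:SigmaZ}
I_\Sigma=(e_1,e_2)+I_2(m),\qquad I_Z=(e_i,m_{ij}).
\end{equation}
These charts cover $C$. Indeed, given $(p,L)$, a general five-dimensional subspace $V'\subset V$ satisfies $V'\cap L=0$ and $V'+K_p=V$. The second condition lets us choose the frame so that $k_3,h_0,\dots,h_3$ span $V'$ at $p$, and the first then puts $(p,L)$ in the chart.

As $p$ varies, the three maps of Lemma~\ref{lem:factor} are surjections of vector bundles onto $W$, $W$ and $K$. Since $C^\circ$ is affine, there are homomorphisms $u_j:P_3\to P_1$, $u'_j:P_2\to P_0$ and $\tau_i:P_2\to P_1$, depending regularly on the point of $C^\circ$, such that
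\[
\pi u_j=u_j'\iota=h_j\quad(j=1,2,3),\qquad \pi\tau_i\iota=k_i+w_ik_3\quad(i=1,2).
\]
Regard $f,e,\tau$ as columns with two entries, $u,u'$ and $h=(h_1,h_2,h_3)$ as columns with three entries, and $m$ as a $2\times3$ matrix. The columns
\[
\lambda=\tau\iota+mu,\qquad\rho=\pi\tau+mu'
\qquad\text{satisfy}\qquad\pi\lambda=\rho\iota=f-eh_0.
\]

Let $\Aff^3$ have as coordinates a row $a=(a_1,a_2)$ and a scalar $t$. Over $C^\circ\times\Aff^3$ we equip a graded bundle $\cP$, in degrees $-2,\dots,1$, with the following map $d$ of degree one:
\begin{equation}\label{eq:d}
P_3\xrightarrow{\begin{pmatrix}\iota\\t\end{pmatrix}}
P_2\oplus\OO_X(-1)
\xrightarrow{\begin{pmatrix}\varphi+ta\tau&-a\lambda\\-t\rho&f\end{pmatrix}}
P_1\oplus\OO_X^{\oplus2}
\xrightarrow{\begin{pmatrix}\pi&a\end{pmatrix}}P_0.
\end{equation}
Multiplying the matrices gives
\begin{equation}\label{eq:square}
\begin{aligned}
d^{-1}d^{-2}&=\begin{pmatrix}ta(\tau\iota-\lambda)\\t(f-\rho\iota)\end{pmatrix}
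=\begin{pmatrix}-(tam)\,u\\(te)\,h_0\end{pmatrix},\\
d^{0}d^{-1}&=\bigl(ta(\pi\tau-\rho),\ a(f-\pi\lambda)\bigr)
=\bigl(-(tam)\,u',\ (ae)\,h_0\bigr).
\end{aligned}
\end{equation}
Thus $(\cP,d)$ is a family of complexes over the closed subscheme
\begin{equation}\label{eq:B}
B=\{ae=0,\ te=0,\ tam=0\}\subset C^\circ\times\Aff^3.
\end{equation}
Along $a=t=0$ it is the direct sum of the resolutions \eqref{eq:point} and \eqref{eq:koszul}. It is minimal there, and $\cP(-1)[1]\simeq\OO_p\oplus I_{E_L}[1]$. Let $G=\Gm^2$ act on $\cP$ by scaling these two summands. Conjugation by $(g_1,g_2)$ changes $d$ by the substitution $(a,t)\mapsto(g_1g_2^{-1}a,\ g_1^{-1}g_2t)$. Hence $G$ acts on $B$, and the family is equivariant.

Fix $c=(p,L)\in C^\circ$, and let $o=(c,0)\in B$. By (M1), the locus where $\cP(-1)[1]$ belongs to $\fM$ is a $G$-invariant open neighborhood of the fixed point $o$. Since $G$ is reductive and $B$ is affine, it contains a neighborhood $B^\circ$ of $o$ defined by the nonvanishing of an invariant function. We obtain morphisms
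\[
B^\circ\longrightarrow[B^\circ/G]\xrightarrow{\ \Psi\ }\fM.
\]

\subsection{Versality}
We omit the twist and the shift, and write $E=(\cP,d_o)$. The derivatives of $d$ at $o$ along $C^\circ$ are block diagonal. Their classes give the Kodaira--Spencer isomorphism
\begin{equation}\label{eq:KS}
T_cC=T_pX\oplus\Hom(L,V/L)\xrightarrow{\ \sim\ }\Ext^1(\OO_p,\OO_p)\oplus\Ext^1(I_{E_L},I_{E_L}).
\end{equation}
A map of degree one on $\cP$ has components $P_3\to\OO_X(-1)$ and $\OO_X^{\oplus2}\to P_0$, which we call its \emph{scalar entries}. Those of $d$ are $t$ and $a$.

\begin{proposition}\label{prop:versal}
The morphism $B^\circ\to\fM$ is smooth at $o$, and its differential $T_oB\to\Ext^1(E,E)$ is injective.
\end{proposition}
\begin{proof}
Since $E$ is minimal, the scalar entries of a coboundary vanish. A vector in the kernel of the differential is therefore tangent to $C^\circ$, and it is zero by \eqref{eq:KS}.

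For smoothness we check the infinitesimal lifting criterion. Let $A'\to A$ be a surjection of local Artin $\CC$-algebras with residue field $\CC$ and kernel $\CC\varepsilon$. Let $\xi\in B(A)$ be centered at $o$, and suppose that a lift of the object $(\cP\otimes A,d(\xi))$ to $A'$ is given. By Lemma~\ref{lem:minimal} it has the form $(\cP\otimes A',d')$. Lift $\xi$ to a point $\xi'\in(C^\circ\times\Aff^3)(A')$, taking for $t$ and $a$ the scalar entries of $d'$. Then $d(\xi')=d'+\varepsilon\theta$, where
\[
\theta^{-2}=\begin{pmatrix}\dot\iota\\0\end{pmatrix},\qquad
\theta^{-1}=\begin{pmatrix}\dot\varphi&\dot\lambda\\\dot\rho&\dot f\end{pmatrix},\qquad
\theta^0=\begin{pmatrix}\dot\pi&0\end{pmatrix}.
\]
As $d'$ is a differential, $d(\xi')^2=\varepsilon(d_o\theta+\theta d_o)$. We compare this with \eqref{eq:square} in the components $\OO_X(-1)\to P_0$, $P_3\to\OO_X^{\oplus2}$ and $P_3\to P_1$, composing the last one with $\pi$. At $\xi'$ we get
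\begin{equation}\label{eq:compare}
(ae)\,h_0=\varepsilon\,\pi\dot\lambda,\qquad
(te)\,h_0=\varepsilon\,\dot\rho\iota,\qquad
-(tam)\,h=\varepsilon\,\pi\dot\varphi\iota.
\end{equation}
The six coefficients on the left vanish at $\xi$, so they lie in $\CC\varepsilon$, and the $h_j$ may be replaced by their values at $p$. By Lemma~\ref{lem:factor}, the entries on the right lie in $\varepsilon W_p$, $\varepsilon W_p$ and $\varepsilon K_p$, respectively. But $h_0\notin W_p$, and $h_1,h_2,h_3$ are linearly independent modulo $K_p$. Hence all terms of \eqref{eq:compare} vanish. In other words, $\xi'\in B(A')$, the map $\theta$ is a cocycle, and $\pi\dot\lambda=0$ and $\dot\rho\iota=0$.

By Lemma~\ref{lem:factor}(i) and (ii), we can write $\dot\lambda=\varphi\eta_1$ and $\dot\rho=-\eta_2\varphi$, with $\eta_1:\OO_X(-1)\to P_2$ and $\eta_2:P_1\to\OO_X^{\oplus2}$. So the off-diagonal part of $\theta$ is a coboundary. The diagonal part defines a class in the right side of \eqref{eq:KS}. We are free to change $\xi'$ by $\varepsilon$ times a vector of $T_cC$, and we do so to make this class zero. Then $\theta=d_o\eta-\eta d_o$ for some $\eta$ of degree zero, and $1+\varepsilon\eta$ is an isomorphism from $(\cP\otimes A',d(\xi'))$ to $(\cP\otimes A',d')$ that reduces to the identity over $A$. Thus $\xi'$ induces the given lift.
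\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The stabilizer of a point of $B^\circ$ is $G$ if $a=t=0$, and the diagonal $\Gm$ otherwise. In both cases it injects into the automorphism group of the object, so $\Psi$ is representable. At $o$ we have $G=\Aut(E)$, because $E$ is a sum of two nonisomorphic stable objects of the same phase. By Proposition~\ref{prop:versal}, $B^\circ\to\fM$ is smooth at $o$ of relative dimension $\dim\Aut(E)=\dim G$. Therefore $\Psi$ is \'etale at $o$. The point $o$ is closed in $[B^\circ/G]$, and its image is closed because $E$ is polystable. By (M2), the morphism $\psi:B^\circ/\!/G\to M$ is \'etale near the image of $o$.

The scheme $B^\circ/\!/G$ is open in $B/\!/G$, which we now compute. Give $a_1,a_2$ weight $1$ and $t$ weight $-1$. The part of weight zero in $\OO(C^\circ)[a_1,a_2,t]$ is the polynomial ring over $\OO(C^\circ)$ in $q_k=ta_k$. Over this ring, the part of weight $1$ is generated by $a_1,a_2$, and the part of weight $-1$ by $t$. The invariants of the ideal \eqref{eq:B} are thus generated by $qe$, the products $e_iq_k$ and the entries of $qm$, where $q=(q_1,q_2)$. The first generator is redundant, so $B/\!/G=N$. The locus $a=t=0$ maps isomorphically onto $q=0$, so $\psi$ restricts there to $\gamma$.
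\end{proof}

\section{The components and their intersection}\label{sec:components}
This section reads off Theorem~\ref{thm:main} from the equations \eqref{eq:N}, along the lines of \cite[Lemma~9.12 and Theorem~9.13]{Fu}. Recall that for $n\ge2$ the scheme $Y_n$ is the affine cone over the Segre variety $\PP^1\times\PP^{n-1}$. It is a normal toric variety of dimension $n+1$, singular exactly at the origin. In particular it is Cohen--Macaulay and has rational singularities \cite[Theorems~9.2.9 and~11.4.2]{CLS}.

\begin{lemma}\label{lem:ideals}
Let $J\subset\CC[e,m,q]$ be the ideal of the equations \eqref{eq:N}, and put
\[
\mathfrak p=(e_1,e_2)+I_2(\mathbf x),\qquad
\mathbf x=\begin{pmatrix}m_{11}&m_{12}&m_{13}&-q_2\\m_{21}&m_{22}&m_{23}&q_1\end{pmatrix}.
\]
Then $J=(q_1,q_2)\cap\mathfrak p$. Consequently $N$ is the reduced union of $C^\circ=\{q=0\}$ and $N_R=V(\mathfrak p)\simeq Z^\circ\times Y_4$, where $Z^\circ=Z\cap C^\circ$. Their scheme-theoretic intersection is $\Sigma\cap C^\circ\simeq Z^\circ\times Y_3$.
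\end{lemma}
\begin{proof}
Let $\mathfrak a=(e_1,e_2)+I_2(m)\subset\CC[e,m]$. The ideal $\mathfrak p$ is generated by $J$ and $\mathfrak a$, and Cramer's rule gives $q_k\mathfrak a\subset J$. Every element of $\mathfrak p$ is therefore the sum of an element of $J$ and an element of $\mathfrak a$. Since $J\subset(q_1,q_2)$, such a sum vanishes at $q=0$ exactly when its second term is zero. This proves the equality of ideals. The other assertions follow from it and from \eqref{eq:SigmaZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence and properness are (M1). The space $M$ is covered by $M^{st}$ and the images of the \'etale maps $\psi:N^\circ\to M$. It is reduced by Proposition~\ref{prop:stable} and Lemma~\ref{lem:ideals}.

Near each point of $C$, the morphism $\gamma$ is a closed immersion into $N^\circ$ followed by $\psi$, so it is unramified. It is also proper and injective on closed points. It is therefore a closed immersion, which proves (ii). By Proposition~\ref{prop:stable}, $R$ is the closure of $M^{st}=M\setminus C$ and is irreducible of dimension ten. Thus $M=R\cup C$. As $R\not\subset C$ and $\dim C=13$, these are the two irreducible components.

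The scheme $\psi^{-1}(C)$ is smooth of pure dimension thirteen and contains $N^\circ\cap\{q=0\}$. Since $N_R$ has dimension ten, the two coincide. The map $\psi$ is \'etale, so $\psi^{-1}(R)$ is the reduced closure of the complement. That is, $\psi^{-1}(R)=N^\circ\cap N_R$.

Consequently $R$ is \'etale locally isomorphic to $Z^\circ\times Y_4$ at its points on $C$, and it is smooth elsewhere. The singular locus of $Z^\circ\times Y_4$ is $Z^\circ\times\{0\}$, on which $\psi$ restricts to $\gamma$. All assertions of (i), including the completed local ring, now follow from the properties of $Y_4$.

Restricting $\psi^{-1}(R)=N^\circ\cap N_R$ to $q=0$ shows that the closed subschemes $R\times_MC$ and $\Sigma$ of $C$ agree near every point. By Lemma~\ref{lem:ideals}, $\Sigma$ is covered by the open sets $Z^\circ\times Y_3$. It is thus normal and Cohen--Macaulay of dimension nine, with singular locus $Z$ and transverse singularity $Y_3$. Finally, $\Sigma$ is the image of the variety of triples $(p,\ell,L)$ with $\ell\subset K_p$ a line and $\ell\subset L\subset W_p$. This variety is a $\PP^4$-bundle over a $\PP^2$-bundle over $X$, so $\Sigma$ is irreducible. This proves (iii).
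\end{proof}

\begin{remark}
The local model also provides a small resolution of $R$. In $Y_4$, the ideal of $\Sigma$ is generated by the last column of $\mathbf x$. Its blow-up consists of the pairs formed by a matrix and a line in $\CC^2$ containing all its columns, and this is a vector bundle over $\PP^1$. Hence the blow-up of $R$ along $\Sigma$ is smooth, is an isomorphism over $R\setminus Z$, and has fiber $\PP^1$ over each point of $Z$.
\end{remark}

\end{document}
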